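\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{algorithm,algpseudocode}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\bset}{\mathcal{B}}
\newcommand{\own}{\mathrm{own}}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{observation}{Observation}

\begin{document}

\title{QPTAS for Node-Weighted Steiner Tree\\ on Disk Graphs and Ball Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{QPTAS for Node-Weighted Steiner Tree on Ball Graphs}
\institute{}
\maketitle

\begin{abstract}
We consider node-weighted connectivity problems on ball graphs, the
intersection graphs of metric balls in a planar graph. This class contains
planar graphs, map graphs and disk graphs with arbitrary radii. We give a
deterministic quasi-polynomial time approximation scheme (QPTAS) for finding a
minimum-weight connected family of balls that meets every ball of a second
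family. Weights and radii are unrestricted. In particular, node-weighted Steiner
tree and minimum-weight connected dominating set admit a QPTAS on all disk
graphs. The earlier schemes that we know of for these problems on geometric
intersection graphs need objects of similar size, and for Steiner tree also unit
weights.

The algorithm uses no spanner. We overlay an optimum solution with a crude
approximate one and show that the overlay has a balanced cut with two
properties. Connectivity along the cut can be restored cheaply, and the way it
divides the terminals has a polylogarithmic description, although the cut itself
need not have one.
\end{abstract}

\section{Introduction}

In the Steiner tree problem we are given a graph with a set of terminals, and we
look for a cheapest connected subgraph containing all of them. When the costs
are on the edges, the problem has a $(\ln 4+\eps)$-approximation~\cite{BGRS13}.
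The node-weighted Steiner tree problem (\textsc{nwst}) is harder. It contains
Set Cover, so the logarithmic ratio of Klein and Ravi~\cite{KR95} is essentially
the best possible on general graphs.

Planarity helps with both versions, but the edge-weighted one is much better
understood. It has a PTAS on planar graphs by Borradaile, Klein and
Mathieu~\cite{BKM09}, and a randomized PTAS on minor-free graphs by
Le~\cite{Le26}. For planar \textsc{nwst}, primal-dual methods give a constant
ratio~\cite{DHK14}, which Berman and Yaroslavtsev~\cite{BY12} lowered to $2.4$.
Byrka, Lewandowski, Meesum, Spoerhase and Uniyal~\cite{BLMSU19} gave a PTAS for
the special node weights that encode unweighted map graphs. Their work raises
two questions. Can approximation schemes for Steiner tree handle arbitrary node
weights? And how far do they extend into classes of intersection graphs, where
cliques are unbounded?

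Kisfaludi-Bak and Marx~\cite{KM26} made progress on the second question. They
gave a PTAS for unweighted Steiner tree on intersection graphs of similarly
sized fat objects in the plane, and proved APX-hardness for fat objects of
different sizes. With node weights, unit disk graphs admit a constant-factor
approximation for Steiner tree~\cite{ZLGW09} and, as shown very recently, a PTAS
for connected dominating set~\cite{UDG26}. We are not aware of an approximation
scheme for either weighted problem on disks of arbitrary radii.

If connectivity is not required, weights and radii can both be arbitrary.
Mustafa, Raman and Ray~\cite{MRR15} gave a QPTAS for covering points by weighted
pseudodisks, and Pilipczuk, van Leeuwen and Wiese~\cite{PLW18} gave one for
weighted covering by balls in a planar graph. Both follow a framework of
Adamaszek and Wiese~\cite{AW13}:
\begin{enumerate}
  \item \textbf{Find a cheap cut}

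  Show that some closed curve divides the instance evenly and crosses only a
  small fraction of the weight of an optimum solution.
  \item \textbf{Guess the cut}

  Show that the curve has a description of polylogarithmic length, and try all
  descriptions.
  \item \textbf{Recurse}

  Solve the two sides independently, paying twice for the crossed objects.
\end{enumerate}

Connectivity sets the first two steps against each other. The crossed objects
are light in total, but there may be many of them, and each has to stay
connected on both sides. So the curve should run along a few cheap connected
chains of objects. The chains of the optimum solution have no short description.
Shortest chains do, but they may be crossed by most of the weight of the
optimum. This paper resolves the conflict.

\subsection{Motivation for ball graphs}

We work in a class that covers planar graphs, map graphs and disk graphs at
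once. We say that two vertex sets \emph{meet} if they share a vertex.

\begin{definition}
Let $H$ be a planar graph with nonnegative edge lengths $\ell$. The
\textbf{$\ell$-ball} with center $c\in V(H)$ and radius $r\ge0$ is the set of
vertices at distance at most $r$ from $c$. The \textbf{ball graph} of a family
of $\ell$-balls has a node for each ball, and two nodes are adjacent if the
balls meet. The family is \textbf{connected} if this graph is.
\end{definition}

A map graph is the half-square of a planar bipartite witness graph, so it is the
ball graph of the radius-one balls centered on one side of the witness. Planar
graphs are map graphs. A disk graph becomes a ball graph after drawing suitable
segments and planarizing them (Appendix~\ref{sec:corollary}). Throughout, we
assume that the representation is part of the input.

Steiner tree and connected domination are both special cases of the following
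problem.

\begin{definition}
An instance of \textbf{connected ball cover} consists of a planar graph $H$ with
two nonnegative length functions $\ell$ and $\ell'$, a family $\bset$ of
$\ell$-balls with nonnegative weights $w$, and a family of $\ell'$-balls called
\textbf{targets}. The goal is to find a connected family $S\subseteq\bset$ of
minimum weight such that every target meets a ball of $S$.
\end{definition}

All numbers are integers written in binary. We denote the length of the input by
$n$ and the number of targets by $k$. Repeating a target if necessary, we assume
$k\ge2$. Logarithms are to base $2$ unless indicated.

\subsection{Our results}

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$, connected ball cover has a deterministic
$(1+\eps)$-approximation algorithm with running time
$n^{\OO(\eps^{-2}\log^6k)}$.
\end{theorem}

\begin{corollary}\label{cor:main}
Each of the following problems has a QPTAS, for arbitrary nonnegative node
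weights.
\begin{enumerate}[(i)]
  \item Steiner tree and connected dominating set on ball graphs. This includes
  disk graphs with arbitrary radii, map graphs and planar graphs.
  \item Covering given points in the plane by a connected subfamily of given
  disks.
  \item On planar graphs, connected $r$-dominating set with arbitrary edge
  lengths and $r$ part of the input, and group Steiner tree when the groups are
  faces or when they are pairwise disjoint connected sets.
\end{enumerate}
\end{corollary}

Hence none of these problems is APX-hard unless NP has quasi-polynomial time
algorithms. In contrast, even unweighted Steiner tree is APX-hard for fat
objects of different sizes and for unit balls in $\mathbb{R}^3$~\cite{KM26}.
Our running time is not polynomial, so Theorem~\ref{thm:main} does not supply
the PTAS asked for in~\cite{BLMSU19}. Its contribution is to reach ratio
$1+\eps$ with arbitrary weights on a much larger class of graphs.

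To state the main steps we need the subproblems of the recursion. For a family
$S$ of balls, let $U(S)$ be the union of its balls. The \emph{components} of $S$
are those of its ball graph. A component contains a vertex, or meets a target,
if one of its balls does.

\begin{definition}
An \textbf{anchored instance} $I=(w,X,P,\pi)$ consists of weights $w$ on
$\bset$, a set $X$ of targets, a set $P\subseteq V(H)$ of \textbf{anchors} and a
partition $\pi$ of $P$. A family $S\subseteq\bset$ is a solution if each block
of $\pi$ is contained in a single component of $S$, and each target in $X$ meets
a component that contains an anchor. The minimum weight of a solution is
$\opt(I)$, which is $\infty$ if there is none.
\end{definition}

For $Z\subseteq\bset$, let $w_Z$ be obtained from $w$ by setting the weights in
$Z$ to zero. The \emph{join} of partitions $\pi_1$ of $P_1$ and $\pi_2$ of $P_2$
is the partition of $P_1\cup P_2$ obtained by repeatedly merging intersecting
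blocks.

\begin{definition}\label{def:split}
A \textbf{split} of $I$ is a triple $(Z,I_1,I_2)$, where $Z\subseteq\bset$ and
$I_j=(w_Z,X_j,P_j,\pi_j)$, such that
\begin{enumerate}[(i)]
  \item $X$ is the disjoint union of $X_1$ and $X_2$, and
  $|X_1|,|X_2|\le\frac23|X|$;
  \item every block of $\pi$ is contained in a block of the join of $\pi_1$ and
  $\pi_2$, and every block of the join contains a vertex of $P$.
\end{enumerate}
Its \textbf{value} is $w(Z)+\opt(I_1)+\opt(I_2)$.
\end{definition}

The main work is to find a split that loses little and introduces few anchors.

\begin{lemma}[Splitting]\label{lem:split}
There is an absolute constant $C\ge1$ with the following property. Let $\mu$ be
an integer with $C^2\log^3k\le\mu\le n$, and let $h=C\sqrt{\mu\log^3k}$. Let $I$
be an anchored instance with $2\le|X|\le k$, $|P|\le\mu$ and
$0<\opt(I)<\infty$. In time $n^{\OO(\mu)}$ one can compute a list of splits of
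$I$ such that
\begin{enumerate}[(i)]
  \item (few anchors) every listed split has $|P_1|,|P_2|\le|P|+h$, and
  \item (small loss) some listed split has value at most
  $(1+32h/\mu)\cdot\opt(I)$.
\end{enumerate}
\end{lemma}

The proof computes a polylogarithmic approximation, which we call the
\emph{guide}. It draws both the guide and an optimum solution as forests in $H$.
The cut may follow either forest. It follows the guide only along stretches that
the optimum crosses lightly, and a greedy argument supplies enough of these. It
follows the optimum only inside a single ball or away from the guide. A stretch
of the last kind may be very complicated. However, its effect on the targets
depends only on where its two ends touch the guide, so the algorithm never needs
to know the rest of it.

The cut itself comes from the following lemma. For a set $\Phi$ of faces, let
$\partial\Phi$ be the set of edges with exactly one incident face in $\Phi$.

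\begin{lemma}[Balanced Cut]\label{lem:cut}
Let $H$ be a plane triangulation with $q\ge2$ marked faces, and let $F$ be a
spanning forest of $H$ with $m$ trees. There is a set $\Phi$ of faces,
containing at least $q/3$ and at most $2q/3$ marked faces, such that
$\partial\Phi$ is an edge-disjoint union of $\OO(\sqrt m)$ paths, each of which
is a single edge or a path of $F$.
\end{lemma}

The recursion ends with a routine exact algorithm (Appendix~\ref{sec:exact}).

\begin{lemma}[Base Case]\label{lem:base}
An anchored instance with at most one target and at most $\mu$ anchors can be
solved optimally in time $(\mu+1)^{\OO(\mu)}n^{\OO(1)}$.
\end{lemma}

Several ingredients come from earlier work. The recursion is that
of~\cite{AW13,MRR15,PLW18}. Shrinking overlapping balls to disjoint Voronoi
cells is standard~\cite{GP10,MP15,BC26}. Lemma~\ref{lem:cut} is a variant of the
Voronoi separators of Marx and Pilipczuk~\cite{MP15}, and a similar statement is
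used by Le~\cite{Le26}. Describing sets of terminals by their positions along a
known curve or solution appears in~\cite{EMV87,KM14,CCKMM16}. What is new here
is the overlay of guide and optimum in Lemma~\ref{lem:overlay} and its use in
Lemma~\ref{lem:split}.

Section~\ref{sec:split} proves Lemma~\ref{lem:split}.
Section~\ref{sec:recursion} derives Theorem~\ref{thm:main} from the three lemmas
and then proves Lemma~\ref{lem:cut}. The last section lists open problems.

\section{Splitting an anchored instance}\label{sec:split}

We first normalize $H$, once for the whole algorithm. We delete loops and merge
parallel edges, keeping the smallest length under each of $\ell$ and $\ell'$. We
then add vertices and edges until $H$ is a simple plane triangulation in which
every original vertex is incident with at least $k$ faces. Under both length
functions, the new edges are longer than every radius, so no ball or target
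changes. The input grows only polynomially.

\paragraph{Notations:}
For each ball $b\in\bset$ we fix a shortest-path tree $\Sigma_b$ of $H$ under
$\ell$, rooted at the center of $b$. A path may consist of a single vertex. The
weight of a family counts each of its balls once.

\medskip
The procedure is given in Algorithm~\ref{alg:split}. To \emph{guess} an object
means to try all possibilities. We explain the steps below, and at the same time
identify the guesses that lead to a split of small value.

\begin{algorithm}[ht]
\caption{Listing splits of $I=(w,X,P,\pi)$}\label{alg:split}
\begin{algorithmic}[1]
  \State Guess a threshold $\sigma$, a set $Z$ of at most $\mu$ balls and a set
  $A$ of at most $2\mu$ balls.
  \State Compute the family $\bset'$ of light balls near $A$.
  \State Compute a guide $L\subseteq\bset'$ and its forest $F_L$.
  \State For each $t\in X$ choose a vertex $x_t\in t\cap U(L)$ and a face $f_t$
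  incident with $x_t$, so that the faces $f_t$ are distinct.
  \State Guess $X_1$ from the list of Lemma~\ref{lem:list}, and set
  $X_2=X\setminus X_1$.
  \State Guess a set $P'$ of at most $h$ vertices, sets
  $P_1,P_2\subseteq P\cup P'$ and their partitions $\pi_1,\pi_2$.
  \State Output $(Z,I_1,I_2)$ if it satisfies Definition~\ref{def:split}.
\end{algorithmic}
\end{algorithm}

\paragraph{Drawing a family as a forest.}
The next two lemmas are proved in Appendix~\ref{sec:omitted}.

\begin{lemma}[Cells]\label{lem:cells}
For every $S\subseteq\bset$ one can compute in polynomial time a forest
$F_S\subseteq H$ on the vertex set $U(S)$, and for each $v\in U(S)$ a ball
$\own_S(v)\in S$ containing $v$, called its owner, such that:
\begin{enumerate}[(i)]
  \item the cell $\{v:\own_S(v)=b\}$ of each $b\in S$ is empty or induces in
  $F_S$ a subtree of $\Sigma_b$;
  \item the owners of the two ends of any edge of $F_S$ meet;
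  \item two vertices lie in the same tree of $F_S$ if and only if they lie in
  the same component of $S$.
\end{enumerate}
\end{lemma}

By (ii), the owners of the vertices of a path in $F_S$ form a connected family.

\begin{lemma}[Chopping]\label{lem:chop}
Suppose that $S$ has weight $W_S$ and each of its balls has weight at most
$\sigma$, where $\sigma>0$. By deleting at most $W_S/\sigma$ edges of $F_S$,
none inside a cell, we can obtain a forest $F'_S$ in which the owners along any
path have total weight at most $3\sigma$.
\end{lemma}

\paragraph{The correct guesses.}
Let $O$ be an inclusion-minimal optimum solution of $I$, and let $W=w(O)$. Every
component of $O$ contains an anchor, so there are at most $\mu$ components.
Every ball of $O$ has a nonempty cell. Indeed, by Lemma~\ref{lem:cells},
removing a ball with an empty cell changes neither $U(O)$ nor its partition into
components.

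Let $\sigma$ be the power of two, possibly with negative exponent, such that
\[
  W/\mu\le\sigma<2W/\mu .
\]
Since $1\le W\le2^n$, there are $\OO(n)$ candidates for $\sigma$. Let $Z$
consist of the balls of $O$ of weight more than $\sigma$, so $|Z|\le\mu$.
\emph{From now on, ``weight'' refers to $w_Z$.} A ball is \emph{light} if its
weight is at most $\sigma$. All balls of $O$ are light.

Lemma~\ref{lem:chop} gives a forest $F'_O$ with at most $2\mu$ trees. Let
$A\subseteq O$ contain the owner of one vertex from each tree. Let $\bset'$
consist of all balls that belong, together with some ball of $A$, to a connected
family of light balls of weight at most $3\sigma$. Given $\sigma$, $Z$ and $A$,
this family is found by a shortest-path computation. Following paths of $F'_O$
shows that $O\subseteq\bset'$.

\paragraph{The guide.}
We use the algorithm of Charikar et al.~\cite{CCCDGGL99}, with the height
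reduction of~\cite{HRZ01}. It is deterministic, runs in time $n^{\OO(\log k)}$,
and gives an $\OO(\log^3k)$-approximation for directed Steiner tree with at most
$k$ terminals.

Form a digraph whose nodes are a root, the balls of $\bset'$ and the targets of
$X$. Put an arc from the root to each ball of $A$, and from each ball to every
ball and target that it meets. An arc entering a ball costs the weight of that
ball, and the other arcs are free. The targets are the terminals. If some target
is unreachable, we discard the guess. Otherwise, let the guide $L$ be the set of
balls in the tree returned by the algorithm.

Every target meets $L$. Every component of $L$ contains a ball of $A$, so $F_L$
has at most $2\mu$ trees. The faces $f_t$ in Step~4 can be chosen greedily,
since each $x_t$ is incident with at least $k$ faces.

For the correct guesses, $O$ gives a directed Steiner tree of cost at most
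$W\le\mu\sigma$. Hence $L$ has weight $\OO(\mu\log^3k)\cdot\sigma$, and the
chopped forest $F'_L$ has $\OO(\mu\log^3k)$ trees.

\paragraph{Listing the sets of targets.}
The next definition names the paths whose effect on the targets is easy to
describe.

\begin{definition}
A path of $H$ is \textbf{traceable} if it is a path of $F_L$, or a path of some
tree $\Sigma_b$, or has no internal vertex in $U(L)$.
\end{definition}

\begin{lemma}\label{lem:list}
In time $2^{2\mu}n^{\OO(h)}$ one can compute a list of subsets of $X$ that
contains $\{t:f_t\in\Phi\}$ for every set $\Phi$ of faces such that
$\partial\Phi$ is an edge-disjoint union of at most $h$ traceable paths.
\end{lemma}

\begin{proof}
Call a pair $(v,e)$ a \emph{dart} if $v\in U(L)$ and $e$ is an edge at $v$ that
is not in $F_L$. The dart is \emph{active} if $e\in\partial\Phi$.

Consider a closed curve that runs closely around one tree of $F_L$. It crosses
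exactly the darts at the vertices of that tree, and it visits every face
incident with these vertices. It passes between $\Phi$ and the complement of
$\Phi$ exactly at the active darts. Suppose that we know the active darts and,
for each tree, whether its curve starts in $\Phi$. Then we know for every $t$
whether $f_t\in\Phi$.

There are at most $2^{2\mu}$ possibilities for the starting faces. To enumerate
the active darts, consider the three kinds of paths. A path of $F_L$ contributes
no dart. A path of $\Sigma_b$ is determined by $b$ and its two ends. A path with
no internal vertex in $U(L)$ contributes at most two darts. So there are
$n^{\OO(h)}$ possibilities for the set of active darts.
\qed
\end{proof}

\paragraph{Overlaying the guide and the optimum.}
This part is used only in the analysis, and it assumes the correct guesses. Let
$U=U(L)\cup U(O)$. Fix a shortest-path forest of $H$ under $\ell'$ whose roots
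are the vertices of $U$. For a vertex $v$, let $\nu(v)$ be the root of its tree.
Thus $\nu(v)$ is a vertex of $U$ nearest to $v$ under $\ell'$, and $\nu(v)=v$
for $v\in U$.

\begin{definition}
A \textbf{guard} of a path $Q$ is a connected family $Y\subseteq L\cup O$ of
weight at most $5\sigma$ such that, for every vertex $v$ of $Q$,
\begin{enumerate}[(i)]
  \item if $v\in U(O)$, then $\own_O(v)\in Y$, and
  \item $\nu(v)\in U(Y)$.
\end{enumerate}
A \textbf{segment} is a traceable path that has a guard.
\end{definition}

When we cut along $Q$, condition (i) will preserve connectivity, and condition
(ii) will serve the targets that straddle the cut. Note that every subpath of a
segment is a segment.

\begin{lemma}[Overlay]\label{lem:overlay}
The graph $H$ has a spanning forest $F$ with $\OO(\mu\log^3k)$ trees in which
every path is a concatenation of at most ten segments. In particular, every
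single vertex is a segment.
\end{lemma}

\begin{proof}
In this proof, ``cell'' means a cell of $O$. The \emph{load} of a path is the
total weight of the balls of $O$ whose cells it meets.

We first choose vertex sets, called \emph{sites}, greedily. As long as $F'_L$
has a path of load more than $\sigma$ that avoids all previous sites, take an
inclusion-minimal such path $Q_i$. The $i$-th site consists of the vertices of
$Q_i$ and of all cells that meet $Q_i$. All balls of $O$ are light, so by
minimality $Q_i$ has load at most $2\sigma$.

A cell that meets a site is contained in it. Since $Q_i$ avoids the earlier
sites, so do the cells that meet it, and therefore the sites are pairwise
disjoint. Each site contains the cells of balls of total weight more than
$\sigma$, so there are at most $\mu$ sites. When the process stops, every path
of $F'_L$ that avoids the sites has load at most $\sigma$.

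We now grow a rooted forest $F$ in five stages.
\begin{enumerate}
  \item Add each path $Q_i$ as a tree, rooted at one of its ends.
  \item For each cell that meets some $Q_i$, root the tree of the cell at a
  vertex of $Q_i$. Add every vertex of the cell outside $Q_i$, with the edge to
  its parent.
  \item Delete from $F'_L$ the vertices already in $F$, and add each remaining
  component to $F$. If the component is a whole tree of $F'_L$, it becomes a new
  tree with an arbitrary root. Otherwise attach it by one edge of $F'_L$ to a
  vertex of an earlier stage.
  \item Do the same with $F'_O$. Now $F$ spans $U$.
  \item Add the shortest-path forest that defines $\nu$.
\end{enumerate}
The number of trees is at most the number of sites plus the numbers of trees of
$F'_L$ and $F'_O$, which is $\OO(\mu\log^3k)$.

Along the path from any vertex to its root, the stages of the edges do not
increase. So this path consists of at most five subpaths, one for each stage. In
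the subpath $Q$ of a stage, all vertices except possibly the last were added in
that stage. We regard a root as a one-vertex subpath of its own stage. We check
that $Q$ is always a segment.

\emph{Stages 1 and 3.} Here $Q$ is a path of $F'_L$, so it is traceable. Its
load is at most $2\sigma$. In Stage~1 this holds because $Q\subseteq Q_i$. In
Stage~3 it holds because $Q$ avoids the sites except possibly at its last
vertex. Let $Y$ consist of the $L$-owners of the vertices of $Q$, together with
the $O$-owners of those vertices that lie in $U(O)$. The $L$-owners form a
connected family of weight at most $3\sigma$. Each $O$-owner shares a vertex of
$Q$ with one of them. So $Y$ is connected and has weight at most $5\sigma$. Also
$\nu(v)=v\in U(Y)$ for all $v$ on $Q$.

\emph{Stage 2.} Here $Q$ lies in the tree of the cell of a single ball $o\in O$.
So it is a path of $\Sigma_o$, and $\{o\}$ is a guard.

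\emph{Stage 4.} All of $U(L)$ was added earlier, so $Q$ has no internal vertex
in $U(L)$. It is a path of $F'_O$, and its $O$-owners form a guard of weight at
most $3\sigma$.

\emph{Stage 5.} The last vertex $y$ of $Q$ is its only vertex in $U$, so $Q$ is
traceable. We have $\nu(v)=y$ for all $v$ on $Q$. A guard is $\{\own_O(y)\}$ if
$y\in U(O)$, and $\{\own_L(y)\}$ otherwise.

Every path of $F$ is a concatenation of two subpaths of paths to the root, and
the lemma follows.
\qed
\end{proof}

We can now prove the splitting lemma.

\begin{proof}[of Lemma~\ref{lem:split}]
Property (i) holds by construction. Since $h\le\mu\le n$ and $\log k\le\mu$,
every step of Algorithm~\ref{alg:split} has $n^{\OO(\mu)}$ outcomes and takes
time $n^{\OO(\mu)}$. It remains to find a listed split of small value. We assume
the correct guesses in Step~1.

\medskip\noindent\textbf{The cut.}
Apply Lemma~\ref{lem:cut} to the forest of Lemma~\ref{lem:overlay}, marking the
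faces $f_t$. Let $\Phi$ be the resulting set of faces. Put
$X_1=\{t:f_t\in\Phi\}$ and $X_2=X\setminus X_1$. Then
Definition~\ref{def:split}(i) holds.

The set $\partial\Phi$ is an edge-disjoint union of $\OO(\sqrt{\mu\log^3k})$
segments and single edges. A single edge is traceable, and each of its ends is a
segment. Call a vertex a \emph{boundary vertex} if it is incident with an edge
of $\partial\Phi$. For a sufficiently large absolute constant $C$, we conclude
two things. First, $\partial\Phi$ is an edge-disjoint union of at most $h$
traceable paths, so $X_1$ is on the list of Lemma~\ref{lem:list}. Second, the
boundary vertices are covered by at most $h$ segments.

Take a guard for each of these segments. A guard is a nonempty subset of
$\bset'$, so it can be connected to a ball of $A\subseteq O$ by adding balls of
weight at most $3\sigma$. This gives at most $h$ connected families
$Y_1,Y_2,\dots$, each of weight at most $8\sigma$ and each containing a ball of
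$O$. Let $Y$ be their union. Choose a vertex $p_i\in U(Y_i)$ for each $i$, and
let $P'$ be the set of these vertices.

\medskip\noindent\textbf{The two solutions.}
If a vertex is not a boundary vertex, then either all its incident faces are in
$\Phi$ or none is. We say that it is on \emph{side 1} or on \emph{side 2},
respectively. No edge of $H$ joins the two sides. For $j=1,2$ define
\[
  O_j=Y\cup\{o\in O:\text{the cell of $o$ lies on side $j$}\}.
\]
By condition (i) for guards, the cell of a ball in $O\setminus Y$ contains no
boundary vertex. It is nonempty and connected, so it lies on exactly one side.
Hence $O\subseteq O_1\cup O_2$ and $O_1\cap O_2=Y$. Moreover,
\begin{equation}\label{eq:side}
  \own_O(v)\in O_j\quad\text{if $v\in U(O)$ is on side $j$ or is a boundary
  vertex.}
\end{equation}
Let $P_j=(P\cup P')\cap U(O_j)$, and let $\pi_j$ be the partition of $P_j$ by
the components of $O_j$. These objects are among those tried in Step~6. We show
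that they define a split and that $O_j$ is a solution of $I_j$.

\medskip\noindent\textbf{Targets.}
We claim that every $t\in X_j$ meets a ball of $O_j$. Since $x_t$ is incident
with $f_t$, it is on side $j$ or is a boundary vertex. Choose $y\in t\cap U(O)$.
If $y$ is also on side $j$ or is a boundary vertex, we are done
by~\eqref{eq:side}.

Otherwise $y$ is on the opposite side. Let $c$ be the center of $t$, and let
$d'$ denote distance under $\ell'$. Take shortest paths from $c$ to $x_t$ and
from $c$ to $y$. Their union is connected, so it contains a boundary vertex $v$.
Say that $v$ lies on the path to $u\in\{x_t,y\}$. Since $u\in U$,
\[
  d'(c,\nu(v))\le d'(c,v)+d'(v,\nu(v))\le d'(c,v)+d'(v,u)=d'(c,u).
\]
As $u\in t$, this gives $\nu(v)\in t$. By condition (ii) for guards,
$\nu(v)\in U(Y)$. So $t$ meets a ball of $Y\subseteq O_j$.

\medskip\noindent\textbf{Connectivity.}
Consider a path in $F_O$. No edge joins the two sides, so by~\eqref{eq:side} the
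owners of the ends of each edge lie both in $O_1$ or both in $O_2$. They meet,
so they lie in a common component of $O_1$ or of $O_2$. Next, if a ball belongs
both to a component of $O_1$ and to a component of $O_2$, then it belongs to
some $Y_i$, and both components contain $p_i$. We obtain the following fact.
\begin{quote}
Let $u$ and $v$ lie in the same tree of $F_O$, and let $K$ be a component of
$O_1$ or $O_2$ that includes $\own_O(u)$. Then there is a sequence
$K=K_0,K_1,\dots,K_s$ of components of $O_1$ and $O_2$ such that $K_s$ contains
$v$, and any two consecutive components contain a common vertex of $P'$.
\end{quote}

Let $K$ be any component of $O_j$. It includes a ball of $O$, because every
$Y_i$ does. Let $u$ be a vertex in the cell of that ball. The tree of $F_O$
containing $u$ also contains a vertex $v\in P$. By the fact, $K$ contains an
anchor of $P_j$, and this anchor lies in the same block of the join as $v$.
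Together with the claim on targets, this shows that $O_j$ is a solution of
$I_j$. It also shows that every block of the join contains a vertex of $P$.

We have $P\subseteq U(O)\subseteq U(O_1)\cup U(O_2)$, so
$P\subseteq P_1\cup P_2$. Two anchors in the same block of $\pi$ lie in the same
tree of $F_O$. By the fact, they lie in the same block of the join. So
Definition~\ref{def:split}(ii) holds, and the split is listed.

\medskip\noindent\textbf{Value.}
Since $w(Z)+w_Z(O)=W$ and $w_Z(Y)\le8\sigma h$, the value is at most
\[
  w(Z)+w_Z(O_1)+w_Z(O_2)\le W+2w_Z(Y)\le W+16\sigma h\le(1+32h/\mu)\,W .
\]
This proves property (ii).
\qed
\end{proof}

\section{Recursion and balanced cuts}\label{sec:recursion}

We now derive Theorem~\ref{thm:main}. Solutions can be combined across any
split, whether or not the guesses behind it were correct.

\begin{observation}\label{obs:combine}
Let $(Z,I_1,I_2)$ be a split of $I$, and let $S_j$ be a solution of $I_j$. Then
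$S_1\cup S_2$ is a solution of $I$, and
$w(S_1\cup S_2)\le w(Z)+w_Z(S_1)+w_Z(S_2)$.
\end{observation}

Indeed, every block of the join is contained in one component of $S_1\cup S_2$.
Hence so is every block of $\pi$. Every target meets a component containing a
vertex of $P_1\cup P_2$, and this component also contains a vertex of $P$. The
bound on the weight is immediate.

\begin{proof}[of Theorem~\ref{thm:main}]
Set
\[
  \Delta=\lceil\log_{3/2}k\rceil,\qquad
  \mu=\bigl\lceil(64C\Delta/\eps)^2\log^3k\bigr\rceil=\OO(\eps^{-2}\log^5k).
\]
Then $h/\mu\le\eps/(64\Delta)$. If $\mu>n$, we try all subfamilies of $\bset$.
Otherwise we solve an anchored instance $I$ as follows.

If $\bset$ is not a solution, we report that there is none. If the balls of
weight zero form a solution, we return it. These two tests detect
$\opt(I)=\infty$ and $\opt(I)=0$, since every superset of a solution is a
solution. If $|X|\le1$, we use Lemma~\ref{lem:base}. In the remaining case we
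compute the list of Lemma~\ref{lem:split}, solve both instances of every listed
split recursively, and return the lightest union $S_1\cup S_2$ found.

We start this recursion once for each vertex $p$ of $H$, with all targets and
with $p$ as the only anchor. From each result we keep the component containing
$p$, which is a connected ball cover, and we output the lightest. If $p$ lies in
a ball of an optimum cover, that cover is a solution of the starting instance.

Each split reduces the number of targets by a factor of at least $3/2$, so the
recursion has depth at most $\Delta$. Every instance therefore has at most
$1+\Delta h\le1+\mu/64\le\mu$ anchors, as the lemmas require. By
Lemma~\ref{lem:split}(ii), Observation~\ref{obs:combine} and induction on the
depth, the approximation ratio is at most
\[
  \Bigl(1+\frac{32h}{\mu}\Bigr)^{\Delta}
  \le\Bigl(1+\frac{\eps}{2\Delta}\Bigr)^{\Delta}\le e^{\eps/2}\le1+\eps .
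\]
Each call takes time $n^{\OO(\mu)}$ and makes $n^{\OO(\mu)}$ recursive calls.
The total time is $n^{\OO(\mu\Delta)}=n^{\OO(\eps^{-2}\log^6k)}$.
\qed
\end{proof}

It remains to prove Lemma~\ref{lem:cut}. We use two standard facts about
treewidth (see~\cite[Chapter~7]{CFK15}). A planar graph with $N$ vertices has
treewidth $\OO(\sqrt N)$. A graph of treewidth $\tau$ with some marked vertices
has a set of at most $\tau+1$ vertices whose removal leaves at most half of the
marked vertices in each component.

\begin{proof}[of Lemma~\ref{lem:cut}]
Let $D$ be the dual of $H$ with the edges dual to $F$ removed. It is planar and
has maximum degree at most $3$. It is connected because $F$ has no cycle. If $H$
has $N$ vertices, then $D$ has $2N-4$ vertices and $(3N-6)-(N-m)$ edges, so
$|E(D)|-|V(D)|=m-2$.

Deleting a vertex of degree one and suppressing a vertex of degree two both
preserve this difference. Applied exhaustively, they reduce $D$ either to a
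single vertex, possibly with a loop, or to a cubic planar multigraph with
$2(m-2)$ vertices. Undoing these operations does not raise the treewidth above
the maximum of $2$ and its previous value. So $D$ has treewidth $\OO(\sqrt m)$.

Hence there is a set $\Psi$ of $\OO(\sqrt m)$ vertices of $D$ such that each
component of $D-\Psi$ has at most $q/2$ marked faces. Call each of these
components, and each single vertex of $\Psi$, a \emph{group}. As $q\ge2$, every
group has at most $q/2$ marked faces. If some group has at least $q/3$, let
$\Phi$ be that group. Otherwise add groups to $\Phi$ one at a time until it has
at least $q/3$ marked faces. In both cases $\Phi$ has at most $2q/3$ of them.

An edge of $\partial\Phi$ outside $F$ is dual to an edge of $D$ between two
groups, and such an edge is incident with $\Psi$. So there are at most $3|\Psi|$
of them. Every vertex of $H$ is incident with an even number of edges of
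$\partial\Phi$. Therefore the forest $\partial\Phi\cap F$ has at most $6|\Psi|$
vertices of odd degree. A forest with $2s$ vertices of odd degree is an
edge-disjoint union of $s$ paths, as we see by repeatedly removing a path
between two leaves. Altogether we obtain at most $6|\Psi|$ paths.
\qed
\end{proof}

\section{Conclusion}

Node-weighted Steiner tree and connected domination can be approximated within
$1+\eps$ in quasi-polynomial time on every ball graph, and in particular on
disks of arbitrary radii. High-degree nodes obstruct the spanner construction
of~\cite{BLMSU19}, but they cause no difficulty here. A heavy ball is guessed
and paid for once. A light ball is paid for at most twice in a split, however
often the cut crosses it.

The main open problem is whether polynomial time suffices. Two features of our
proof stand in the way. The cut is paid for anew at each of $\Theta(\log k)$
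levels, which forces us to use polylogarithmically many anchors. Also, the guide
is recomputed at every level, because its balls must be light compared with the
current optimum.

A second question is whether Theorem~\ref{thm:main} extends to pseudodisks or to
general non-piercing regions. This would require substitutes for the two places
where we use a metric: the cells of Lemma~\ref{lem:cells} and the map $\nu$.

\begin{thebibliography}{99}

\bibitem{AW13}
Adamaszek, A., Wiese, A.: Approximation schemes for maximum weight independent
set of rectangles. In: FOCS (2013)

\bibitem{BY12}
Berman, P., Yaroslavtsev, G.: Primal-dual approximation algorithms for
node-weighted network design in planar graphs. In: APPROX (2012)

\bibitem{BKM09}
Borradaile, G., Klein, P., Mathieu, C.: An $O(n\log n)$ approximation scheme for
Steiner tree in planar graphs. ACM Trans. Algorithms 5(3) (2009)

\bibitem{BC26}
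Browne, R., Chang, H.-C.: Single-criteria metric $r$-dominating set problem via
minor-preserving support. arXiv:2604.00219 (2026)

\bibitem{BGRS13}
Byrka, J., Grandoni, F., Rothvo\ss, T., Sanit\`a, L.: Steiner tree approximation
via iterative randomized rounding. J. ACM 60(1) (2013)

\bibitem{BLMSU19}
Byrka, J., Lewandowski, M., Meesum, S.M., Spoerhase, J., Uniyal, S.: PTAS for
Steiner tree on map graphs. arXiv:1912.00717 (2019)

\bibitem{CCCDGGL99}
Charikar, M., Chekuri, C., Cheung, T., Dai, Z., Goel, A., Guha, S., Li, M.:
Approximation algorithms for directed Steiner problems. J. Algorithms 33(1)
(1999)

\bibitem{CCKMM16}
Cohen-Addad, V., Colin de Verdi\`ere, \'E., Klein, P., Mathieu, C.,
Meierfrankenfeld, D.: Approximating connectivity domination in weighted
bounded-genus graphs. In: STOC (2016)

\bibitem{CFK15}
Cygan, M., et al.: Parameterized Algorithms. Springer (2015)

\bibitem{DHK14}
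Demaine, E.D., Hajiaghayi, M., Klein, P.: Node-weighted Steiner tree and group
Steiner tree in planar graphs. ACM Trans. Algorithms 10(3) (2014)

\bibitem{UDG26}
A deterministic polynomial-time approximation scheme for minimum-weight
connected dominating set on unit disk graphs. arXiv:2612.22616 (2026)

\bibitem{DW71}
Dreyfus, S.E., Wagner, R.A.: The Steiner problem in graphs. Networks 1(3) (1971)

\bibitem{EMV87}
Erickson, R.E., Monma, C.L., Veinott, A.F.: Send-and-split method for
minimum-concave-cost network flows. Math. Oper. Res. 12(4) (1987)

\bibitem{GP10}
Gibson, M., Pirwani, I.A.: Approximation algorithms for dominating set in disk
graphs. arXiv:1004.3320 (2010)

\bibitem{HRZ01}
Helvig, C.S., Robins, G., Zelikovsky, A.: An improved approximation scheme for
the group Steiner problem. Networks 37(1) (2001)

\bibitem{KM26}
Kisfaludi-Bak, S., Marx, D.: Approximation schemes for Subset TSP and Steiner
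Tree on geometric intersection graphs. arXiv:2603.26397 (2026)

\bibitem{KM14}
Klein, P., Marx, D.: A subexponential parameterized algorithm for Subset TSP on
planar graphs. In: SODA (2014)

\bibitem{KR95}
Klein, P., Ravi, R.: A nearly best-possible approximation algorithm for
node-weighted Steiner trees. J. Algorithms 19(1) (1995)

\bibitem{Le26}
Le, H.: Planar graphs embed into graphs with treewidth $O(\log n/\epsilon)$.
arXiv:2611.31072 (2026)

\bibitem{MP15}
Marx, D., Pilipczuk, M.: Optimal parameterized algorithms for planar facility
location problems using Voronoi diagrams. arXiv:1504.05476 (2015)

\bibitem{MRR15}
Mustafa, N.H., Raman, R., Ray, S.: QPTAS for geometric set-cover problems via
optimal separators. arXiv:1403.0835 (2014)

\bibitem{PLW18}
Pilipczuk, M., van Leeuwen, E.J., Wiese, A.: Quasi-polynomial time approximation
schemes for packing and covering problems in planar graphs. arXiv:1807.07626
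(2018)

\bibitem{ZLGW09}
Zou, F., Li, X., Gao, S., Wu, W.: Node-weighted Steiner tree approximation in
unit disk graphs. J. Comb. Optim. 18(4) (2009)

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:base}}\label{sec:exact}

We first eliminate the target, if there is one. If it contains an anchor, it
imposes no constraint. Otherwise we try every vertex $x$ of the target and every
block of $\pi$, and we add $x$ to that block as a new anchor. This leaves an
instance with no target and at most $\mu+1$ anchors.

For each nonempty set $P^*$ of anchors we compute a lightest connected family
whose union contains $P^*$. If $|P^*|=1$, this is a single ball. Otherwise it is
a minimum node-weighted Steiner tree for $P^*$ in the bipartite incidence graph
between $V(H)$ and $\bset$, where the vertices of $H$ have weight zero. The
Dreyfus--Wagner algorithm~\cite{DW71} finds it in time $3^{|P^*|}n^{\OO(1)}$.
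(For node weights, use its directed form~\cite{EMV87}, rooted at a vertex of
$P^*$, and charge each arc the weight of its head.)

For each partition of the anchors that is coarser than or equal to $\pi$, the
union of the families computed for its blocks is a solution. The components of
an optimum solution define one such partition, so the lightest of these unions
is optimal. There are $(\mu+1)^{\OO(\mu)}$ partitions.
\qed

\section{Omitted proofs}\label{sec:omitted}

\begin{proof}[of Lemma~\ref{lem:cells}]
Let $d$ denote distance under $\ell$. For a ball $b$ with center $c_b$ and
radius $r_b$, put $g_b(v)=d(c_b,v)-r_b$. Thus $v\in b$ if and only if
$g_b(v)\le0$. For $v\in U(S)$, let $\own_S(v)$ be the ball $b\in S$ minimizing
$g_b(v)$, with ties broken by a fixed order on $S$. This ball contains $v$.

Let $\own_S(v)=b$, and let $u$ be the parent of $v$ in $\Sigma_b$. Then
$g_b(u)=g_b(v)-\ell(uv)\le0$, while $g_a(u)\ge g_a(v)-\ell(uv)$ for every
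$a\in S$. So
\[
  g_a(u)-g_b(u)\ge g_a(v)-g_b(v)\ge0 .
\]
A ball that ties with $b$ at $u$ also ties with it at $v$, and hence
$\own_S(u)=b$. Therefore a nonempty cell is the vertex set of a subtree of
$\Sigma_b$.

Call an edge of $H$ with both ends in $U(S)$ \emph{good} if the owners of its
ends meet. Edges inside a cell are good. Let $F_S$ be a maximal forest of good
edges on $U(S)$ that contains the trees of all cells. Then (i) and (ii) hold,
and every tree of $F_S$ stays within one component of $S$.

For the converse, let $b\in S$, let $v\in b$ be different from $c_b$, and let
$u$ be the parent of $v$ in $\Sigma_b$. Then $u\in b$. For $a=\own_S(u)$ we have
\[
  g_a(v)\le g_a(u)+\ell(uv)\le g_b(u)+\ell(uv)=g_b(v)\le0 .
\]
So $v$ lies in both $\own_S(u)$ and $\own_S(v)$, and $uv$ is good. Thus every
ball of $S$ is connected by good edges. The same then holds for the union of the
balls of a component, which proves (iii).
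\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:chop}]
Contract each nonempty cell of $F_S$ to a node carrying the weight of its owner,
and root each resulting tree. Process the nodes from the leaves upwards.
Whenever the current subtree of a non-root node has weight more than $\sigma$,
delete the edge to its parent. The detached subtrees are disjoint, so at most
$W_S/\sigma$ edges are deleted.

In each remaining tree, the top node has weight at most $\sigma$, and so does
the subtree of each of its children. A path is contained in the union of the top
node and at most two of these subtrees.
\qed
\end{proof}

\section{Proof of Corollary~\ref{cor:main}}\label{sec:corollary}

\paragraph{Problems on ball graphs.}
For connected dominating set, take $\ell'=\ell$ and make every ball of $\bset$ a
target. For Steiner tree with terminals $R\subseteq\bset$, set the weights in
$R$ to zero. Let $\ell'=1$ on all edges, and make the center of each terminal a
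target of radius zero. A Steiner tree of weight $W$ gives a connected ball cover
of weight $W-w(R)$. Conversely, if $S$ is a connected ball cover, then every
terminal meets a ball of $S$, so $S\cup R$ is connected. Its original weight is
the new weight of $S$ plus $w(R)$. Hence the approximation ratio is preserved.

\paragraph{Disks.}
Consider closed disks with rational centers and radii. We regard points as disks
of radius zero. For each intersecting pair, choose the common point that divides
the segment between the centers in the ratio of the radii, or the common center
if both radii are zero. Draw the segments from this point to both centers. Let
$H$ be the plane graph formed by all centers and all these segments, with a
vertex at every endpoint and crossing. Its coordinates are rational and have
polynomial length.

Under Euclidean edge lengths, the ball with the center and radius of a disk lies
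inside that disk. It also contains the points chosen for the pairs involving the
disk. So two balls meet if and only if their disks intersect.

To make the lengths rational, choose a rational $\eta>0$ such that every vertex
outside a disk of radius $r$ is farther than $r+\eta$ from its center. Squared
distances are rationals of polynomial length, so polynomially many bits suffice
for $\eta$. Round every edge length down to a multiple of $\eta/|V(H)|$. A
simple path loses less than $\eta$, so both properties of the balls remain true.
Finally scale to integers. This proves the statement on disk graphs in (i).
Taking $\ell'=\ell$ and the given points as targets proves (ii).

\paragraph{Planar graphs.}
Given a plane graph $G$, obtain $H$ by adding a path of two edges parallel to
each edge. Let $\ell=1$ on these paths and $\ell=2$ on all other edges.
Represent a vertex $v$ of $G$ by the ball of radius one around it, with the
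weight of $v$. The resulting ball graph is $G$, and the ball of $v$ contains no
other vertex of $G$. For (iii) it remains to express the groups as
$\ell'$-balls that avoid the midpoints of the added paths.

For $r$-domination, let $\ell'$ be the given length on the edges of $G$ and
$r+1$ elsewhere. Take the balls of radius $r$ around the vertices of $G$.

For disjoint connected groups, let $\ell'=0$ on the edges of $G$ inside a group
and $\ell'=1$ elsewhere. Each group is then a ball of radius zero.

For faces, place a new vertex in each group face and join it to the vertices of
$G$ on that face. Let $\ell'=1$ on these edges and $\ell'=2$ elsewhere, and take
the balls of radius one around the new vertices.
\qed

\end{document}
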